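\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hr}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Ca}{\mathbb C\mathrm a}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Un}{\mathsf U}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\GG}{\mathsf G}
\newcommand{\KK}{\mathsf K}
\newcommand{\HH}{\mathsf H}
\newcommand{\g}{\mathrm g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
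\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strongly positive curvature from Lagrange identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Mendes on homogeneous spaces with strongly positive curvature. We express a squared norm of $X\wedge Y$ through the Lie bracket of $X$ and $Y$, and complete a square in O'Neill's formula. The same identities show that the positively curved Eschenburg and Bazaikin spaces have strongly positive curvature.
\end{abstract}

\maketitle

\section{Introduction}

Positive sectional curvature ($\sec>0$) is difficult to certify even for a homogeneous metric, since it is a nonlinear condition on the Grassmannian of $2$-planes. A linear certificate goes back to Thorpe~\cite{thorpe}. Each $4$-form $\omega$ defines a symmetric operator on $\Lambda^2T_pM$ by $\langle\omega(X\wedge Y),Z\wedge W\rangle=\omega(X,Y,Z,W)$, and adding it to the curvature operator $R$ changes no sectional curvature. One says that $(M,\g)$ has \emph{strongly positive curvature} if, at each point, $R+\omega$ is positive-definite for some $\omega$.

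The purpose of this paper is to simplify the proof of the following result.

\begin{mainthm}[{Bettiol and Mendes \cite{bm}}]\label{thm:A}
There is an invariant metric with strongly positive curvature on each of:
\begin{itemize}
\item $S^n$, $\C P^n$ and $\Hr P^n$;
\item the flag manifolds $W^6=\SU(3)/\mathsf T^2$ and $W^{12}=\Sp(3)/\Sp(1)^3$;
\item the Aloff--Wallach spaces $W^7_{k,\ell}=\SU(3)/\mathsf S^1_{k,\ell}$, where $k\ell(k+\ell)\neq0$;
\item the Berger spaces $B^7=\SO(5)/\SO(3)$ and $B^{13}=\SU(5)/\Sp(2)\cdot\mathsf S^1$.
\end{itemize}
In contrast, no homogeneous metric on the Cayley plane $\Ca P^2$ has this property.
\end{mainthm}

The cases $W^6$, $W^7_{1,1}$ and $B^7$ are due to P\"uttmann, see \cite{puttmann} and \cite[Sec.~5]{bm}. The flag manifold $W^{24}$ is not part of the statement and was settled later in \cite{flags}.

The proof in \cite{bm} rests on a strong version of Wallach's theorem~\cite{wallach} on homogeneous fibrations, obtained by splitting the curvature operator into blocks and perturbing it twice. Its main hypothesis, \emph{strong fatness}, is checked on each example with a table of brackets, a basis of a kernel of dimension up to $32$, and an explicit $4$-form. Another such computation handles $B^7$. The closest work to ours is the recent proof of Liu, Wang and Xu~\cite[App.~D]{lwx} by direct bracket estimates. It also passes through a Wallach-type lemma, which assumes a strongly positive base and corrects the curvature form on the pieces of a kernel.

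Our argument needs neither strong fatness nor any analysis of the curvature operator. Its model is Lagrange's identity $|X\wedge Y|^2=|X\times Y|^2$ in $\R^3$. All the metrics in question are quotients of bi-invariant metrics, and it is enough that horizontal vectors satisfy
\begin{equation}\label{eq:lagrange}
P(X\wedge Y)=\big\langle[X,Y],T(X\wedge Y)\big\rangle
\end{equation}
for some positive-definite quadratic form $P$ and an \emph{arbitrary} linear map $T$. Three short matrix identities give \eqref{eq:lagrange} for all the spaces listed except $B^7$. What is left to check on each example is the Cayley--Hamilton equation of a $2\times2$ matrix. For $B^7$, the identity comes from comparing two Casimir eigenvalues. We obtain the same metrics as \cite{bm}, including the whole family $\g_t$, $0<t<1$, on each fibration.

Since the matrix identities make no use of the isotropy representation, they also answer the question on biquotients in \cite[Problem~6]{bm}.

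\begin{mainthm}\label{thm:B}
The Eschenburg metrics on the Eschenburg spaces $E^6$ and $E^7_{k,\ell}$, and on the Bazaikin spaces $B^{13}_q$, have strongly positive curvature at every point where they have $\sec>0$.
\end{mainthm}

Several ingredients are borrowed. Reading Thorpe's condition as a sum of squares is standard, see \cite{bkm}. The description of $\g_t$ as a quotient of $\GG\times\KK$ comes from Cheeger~\cite{cheeger} and Eschenburg~\cite{eschenburg}, and our treatment of $\Ca P^2$ is that of \cite{bm}. Polarizing a Clifford relation is classical, and mixed brackets are also handled by polarization in \cite[App.~D]{lwx}.\footnote{We were able to consult only parts of that appendix, and claim no priority for individual bracket identities that may also occur there.} The computation for $B^7$ is related to Kostant's $4$-form of an orthogonal representation, see \cite{ms}, and to the known octonionic description of the bracket of $B^7$, see \cite{gks}, although it uses neither.

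Section~\ref{sec:basics} shows that \eqref{eq:lagrange} implies strongly positive curvature. Symmetric spaces are treated in Section~\ref{sec:cross} and homogeneous fibrations in Section~\ref{sec:fib}. The proof of Theorem~\ref{thm:A} ends in Section~\ref{sec:examples}. It is independent of Section~\ref{sec:biq}, where Theorem~\ref{thm:B} is proved.

\section{Definitions and a Basic Criterion}\label{sec:basics}

\subsection{Preliminaries}
Write $\kappa(X,Y)=\langle R(X\wedge Y),X\wedge Y\rangle$ for the unnormalized sectional curvature. The following well-known fact allows us to leave $4$-forms implicit.

\begin{lemma}\label{lem:rep}
A metric has strongly positive curvature at $p$ if and only if some positive-definite quadratic form on $\Lambda^2T_pM$ takes the value $\kappa(X,Y)$ at every $X\wedge Y$.
\end{lemma}

\begin{proof}
We must see that a symmetric bilinear form $N$ with $N(X\wedge Y,X\wedge Y)=0$ for all $X,Y$ is a $4$-form. Polarizing in $Y$ gives $N(X\wedge Y,X\wedge W)=0$. Thus $N(X\wedge Y,Z\wedge W)$ is skew in $(X,Z)$, as well as in $(X,Y)$ and $(Z,W)$, and so it is alternating.
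\end{proof}

\subsection{Submersions}
We use two classical curvature formulas, see \cite[Chs.~7 and 9]{besse}. A bi-invariant metric has $\kappa(X,Y)=\frac14|[X,Y]|^2$. If $\pi\colon\overline M\to M$ is a Riemannian submersion and $X,Y$ are horizontal, then O'Neill's formula states that
\begin{equation}\label{eq:oneill}
\kappa(\pi_*X,\pi_*Y)=\overline\kappa(X,Y)+3|\mathcal A(X\wedge Y)|^2,
\end{equation}
where the integrability tensor $\mathcal A$ is a linear map on horizontal bivectors.

\begin{remark}
Although we do not need them, the two preservation theorems of \cite{bm} follow at once. The last term of \eqref{eq:oneill} is a positive-semidefinite form in $X\wedge Y$, so Riemannian submersions preserve strongly positive curvature by Lemma~\ref{lem:rep}. A Cheeger deformation of $M$ is the base of a submersion $M\times\GG\to M$ whose vertical vectors at $(p,e)$ are $(Z^*_p,Z)$, $Z\in\mathfrak g$. No nonzero $(0,Z)$ is horizontal, so the horizontal space injects into $T_pM$. Hence, if $M$ has strongly positive curvature, it contributes a positive-definite form to \eqref{eq:oneill}, while $\GG$ and $\mathcal A$ contribute squares.
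\end{remark}

\subsection{Lagrange identities}

\begin{definition}
Let $\mathfrak l$ be a Lie algebra with an inner product. A subspace $E\subset\mathfrak l$ \emph{satisfies a Lagrange identity} if there are a positive-definite quadratic form $P$ on $\Lambda^2E$ and a linear map $T\colon\Lambda^2E\to\mathfrak l$ such that \eqref{eq:lagrange} holds for all $X,Y\in E$.
\end{definition}

By a \emph{bracket term} we mean an expression $\langle\varphi([X,Y]),\psi(X\wedge Y)\rangle$, where $\varphi$ and $\psi$ are linear maps into some Euclidean space. Any sum of bracket terms has the form of the right-hand side of \eqref{eq:lagrange}, with $T=\sum\varphi^*\psi$.

\begin{proposition}\label{prop:criterion}
Let $\pi\colon\mathsf L\to M$ be a Riemannian submersion from a Lie group with a bi-invariant metric. If the horizontal space at $g\in\mathsf L$, left-translated to the Lie algebra, satisfies a Lagrange identity, then $M$ has strongly positive curvature at $\pi(g)$.
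\end{proposition}

\begin{proof}
Let $\beta$ be the linear map with $\beta(X\wedge Y)=[X,Y]$. For horizontal $X,Y$ and $\sigma=X\wedge Y$, equations \eqref{eq:oneill} and \eqref{eq:lagrange} give
\begin{equation*}
\kappa(\pi_*X,\pi_*Y)=\big|\tfrac12\beta\sigma-\varepsilon T\sigma\big|^2+3|\mathcal A\sigma|^2+\varepsilon\big(P(\sigma)-\varepsilon|T\sigma|^2\big).
\end{equation*}
For small $\varepsilon>0$, the right-hand side is a positive-definite form on all horizontal bivectors $\sigma$, and Lemma~\ref{lem:rep} applies.
\end{proof}

\section{Compact Rank One Symmetric Spaces}\label{sec:cross}

Let $\F$ be $\R$, $\C$ or $\Hr$, and give matrices over $\F$, including scalars and columns, the inner product $\langle A,B\rangle=\Re\tr(A^*B)$. Linear maps, tensor products and exterior powers are taken over $\R$. The spaces $S^n$, $\C P^n$ and $\Hr P^n$ are the quotients $\GG/\KK$ for the pairs
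\begin{equation}\label{eq:pairs}
\big(\SO(n+1),\SO(n)\big),\ \ \big(\SU(n+1),\mathsf S(\Un(n)\Un(1))\big),\ \ \big(\Sp(n+1),\Sp(n)\Sp(1)\big).
\end{equation}
Our inner product defines a bi-invariant metric $Q$ on $\GG$, and $\m=\kk^\perp$ consists of the matrices $\left(\begin{smallmatrix}0&x\\-x^*&0\end{smallmatrix}\right)$ with $x\in\F^n$.

\begin{proposition}\label{prop:cross}
The standard metrics on $S^n$, $\C P^n$ and $\Hr P^n$ have strongly positive curvature.
\end{proposition}

\begin{proof}
For $x,y\in\F^n$ and $c=x^*y$, we have $|xy^*-yx^*|^2=2|x|^2|y|^2-2\Re(c^2)$ and $\Re(c^2)=\langle x,y\rangle^2-|\Im c|^2$. Therefore
\begin{equation}\label{eq:I}
|x\wedge y|^2=\tfrac12|xy^*-yx^*|^2-\tfrac14|x^*y-y^*x|^2.
\end{equation}
The corresponding elements of $\m$ have bracket $-\diag(xy^*-yx^*,\,x^*y-y^*x)$, so \eqref{eq:I} is a Lagrange identity for $\m$. Apply Proposition~\ref{prop:criterion} to $\GG\to\GG/\KK$.
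\end{proof}

For completeness, we recall the argument of \cite[Prop.~3.4]{bm} for the Cayley plane.

\begin{proposition}\label{prop:cayley}
No homogeneous metric on $\Ca P^2$ has strongly positive curvature.
\end{proposition}

\begin{proof}
The only presentation of $\Ca P^2$ as an effective homogeneous space of a compact connected Lie group is $\mathsf F_4/\Spin(9)$, see \cite{onishchik}. It is isotropy irreducible, so the metric is symmetric. Suppose that $R+\omega$ is positive-definite at the base point. Averaging over $\Spin(9)$, we may take $\omega$ invariant. It then extends to an invariant form on a symmetric space, which is parallel and hence harmonic. As $H^4(\Ca P^2;\R)=0$, we get $\omega=0$. But $R$ takes values in the holonomy algebra $\mathfrak{spin}(9)$, so its rank is at most $36<120=\dim\Lambda^2\R^{16}$, a contradiction.
\end{proof}

\section{A Lagrange Identity for Homogeneous Fibrations}\label{sec:fib}

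Let $(\GG,\KK)$ be the complex or the quaternionic pair in \eqref{eq:pairs}, and let $\HH\subset\KK$ be a closed subgroup, which contains the last factor $\Sp(1)$ if $\F=\Hr$. Split $\kk=\h\oplus\p$ orthogonally, and consider the invariant metrics $\g_t=t\,Q|_\p+Q|_\m$ on $\GG/\HH$.

Write elements of $\p\oplus\m$ as
\begin{equation}\label{eq:coords}
X=\begin{pmatrix}A&x\\-x^*&0\end{pmatrix}+aI,\qquad
Y=\begin{pmatrix}B&y\\-y^*&0\end{pmatrix}+bI.
\end{equation}
Here $a=b=0$ if $\F=\Hr$, while for $\F=\C$ the numbers $a,b\in i\R$ are determined by $\tr X=\tr Y=0$. In this way we regard $\p$ as a space of skew-Hermitian $n\times n$ matrices $A$. The scalar parts do not affect brackets, and
\begin{equation}\label{eq:bracket}
[X,Y]=\begin{pmatrix}[A,B]-(xy^*-yx^*)&Ay-Bx\\-(Ay-Bx)^*&-(x^*y-y^*x)\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:fib}
Suppose there are a positive-definite quadratic form $q$ on $\p$ and a linear map $\tau\colon\p\to i\R$, with $\tau=0$ if $\F=\Hr$, such that
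\begin{equation}\label{eq:CH}
A^2-\tau(A)A+q(A)I=0\quad\text{for all }A\in\p.
\end{equation}
Then $\g_t$ has strongly positive curvature for every $0<t<1$.
\end{theorem}

\begin{proof}
Give $\GG\times\KK$ the bi-invariant metric $Q\oplus sQ$, where $s=t/(1-t)$. The map $\pi(g,u)=gu^{-1}\HH$ is the quotient by a free isometric action of $\KK\times\HH$, and is $\GG$-equivariant. Its vertical space at the identity is $\{(Z,Z):Z\in\kk\}+(0\oplus\h)$, so the horizontal vectors are
\begin{equation*}
\overline X=(X,-s^{-1}X_\p),\qquad X\in\p\oplus\m.
\end{equation*}
Since $\pi_*\overline X=X_\m+t^{-1}X_\p$ and $|\overline X|^2=|X_\m|^2+t^{-1}|X_\p|^2$, the quotient metric is $\g_t$. The two components of $[\overline X,\overline Y]$ are \eqref{eq:bracket} and $s^{-2}\diag([A,B],0)$. Hence each of
\begin{equation}\label{eq:four}
[A,B],\qquad Ay-Bx,\qquad xy^*-yx^*,\qquad x^*y-y^*x
\end{equation}
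is a linear function of $[\overline X,\overline Y]$.

The components of $X\wedge Y$ in $\Lambda^2\m\oplus(\p\otimes\m)\oplus\Lambda^2\p$ are
\begin{equation*}
x\wedge y,\qquad A\otimes y-B\otimes x,\qquad A\wedge B.
\end{equation*}
By Proposition~\ref{prop:criterion}, it suffices to write a squared Euclidean norm of each of them as a sum of bracket terms. For the first, this is \eqref{eq:I}.

For the second, put $A'=A-\tau(A)I$. This matrix is skew-Hermitian and satisfies $A'A=-q(A)I$, so
\begin{equation*}
\langle Ay-Bx,A'y-B'x\rangle=q(A)|y|^2+q(B)|x|^2+\langle(B'A+BA')y,x\rangle.
\end{equation*}
Polarization gives $B'A+A'B=-2q(A,B)I$, that is, $B'A+BA'=-2q(A,B)I-[A,B]$. Also $\langle[A,B]y,x\rangle=\frac12\langle[A,B],xy^*-yx^*\rangle$, because $[A,B]$ is skew-Hermitian. Thus
\begin{multline}\label{eq:II}
q(A)|y|^2+q(B)|x|^2-2q(A,B)\langle x,y\rangle\\
=\langle Ay-Bx,A'y-B'x\rangle+\tfrac12\big\langle[A,B],xy^*-yx^*\big\rangle.
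\end{multline}
The left-hand side is the squared norm of $A\otimes y-B\otimes x$ for $q\otimes\langle\cdot,\cdot\rangle$, and the right-hand side consists of bracket terms.

For the third, put $A_0=A-\frac12\tau(A)I$. By \eqref{eq:CH},
\begin{equation*}
A_0^2=-\big(q(A)+\tfrac14|\tau(A)|^2\big)I=-\tfrac1n|A_0|^2I,
\end{equation*}
the last equality following by taking traces. In particular, $A\mapsto A_0$ is injective, and it remains to see that
\begin{equation}\label{eq:III}
|A_0\wedge B_0|^2=\tfrac n4\,\big|[A,B]\big|^2.
\end{equation}
Adding a multiple of $A$ to $B$ changes neither side, so assume $A_0\perp B_0$. Then $A_0$ and $B_0$ anticommute, by polarization, and $[A,B]=2A_0B_0$ has squared norm $\frac4n|A_0|^2|B_0|^2$.
\end{proof}

\section{Homogeneous Examples}\label{sec:examples}

We now go through the remaining spaces in Theorem~\ref{thm:A}. Except for $B^7$, we only have to verify \eqref{eq:CH}.

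\subsection{\texorpdfstring{Flag manifolds $W^6$ and $W^{12}$}{Flag manifolds W6 and W12}}
Here $n=2$ and $\HH$ is the group of diagonal matrices in $\GG$. Thus $\p$ consists of the matrices $A=\left(\begin{smallmatrix}0&w\\-\overline w&0\end{smallmatrix}\right)$ with $w\in\F$, and $A^2=-|w|^2I$. Theorem~\ref{thm:fib} applies with $\tau=0$.

\subsection{\texorpdfstring{Aloff--Wallach spaces $W^7_{k,\ell}$}{Aloff-Wallach spaces}}
Here $n=2$ and $\h$ is spanned by $i\diag(k,\ell,-k-\ell)$. Two of the nonzero integers $k,\ell,-k-\ell$ have the same sign, so after permuting coordinates we may assume $k\ell>0$. A matrix $X$ as in \eqref{eq:coords} is orthogonal to $\h$ exactly when $kA_{11}+\ell A_{22}=0$. Hence the elements of $\p$ are
\begin{equation*}
A=\begin{pmatrix}i\ell r&w\\-\overline w&-ikr\end{pmatrix},\quad r\in\R,\ w\in\C,\qquad\text{with}\quad\det A=k\ell r^2+|w|^2.
\end{equation*}
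By Cayley--Hamilton, Theorem~\ref{thm:fib} applies with $\tau=\tr$ and $q=\det$.

\subsection{\texorpdfstring{Berger space $B^{13}$}{Berger space B13}}\label{subsec:b13}
Here $n=4$ and $\mathsf S^1$ is the center of $\KK$, so $\p$ is the orthogonal complement of $\mathfrak{sp}(2)$ in $\mathfrak{su}(4)$. Let $J$ be the conjugate-linear quaternionic structure of $\C^4=\Hr^2$. Conjugation by $J$ is an orthogonal involution of $\mathfrak{su}(4)$ with fixed space $\mathfrak{sp}(2)$, so every $A\in\p$ anticommutes with $J$. Then $iA$ commutes with $J$, and is therefore a traceless Hermitian quaternionic matrix $\left(\begin{smallmatrix}r&w\\\overline w&-r\end{smallmatrix}\right)$, with $r\in\R$ and $w\in\Hr$. Squaring gives $A^2=-(r^2+|w|^2)I$, and Theorem~\ref{thm:fib} applies with $\tau=0$.

\subsection{\texorpdfstring{Berger space $B^7$}{Berger space B7}}
Let $V_j$ be the real irreducible representation of $\h=\mathfrak{so}(3)$ of dimension $2j+1$, whose weights are $-j,\dots,j$. The inclusion $\h\subset\mathfrak{so}(5)$ is given by $\R^5=V_2$. By the Clebsch--Gordan formula,
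\begin{equation*}
\mathfrak{so}(5)=\Lambda^2V_2=V_1\oplus V_3,\qquad\m:=\h^\perp=V_3,\qquad\Lambda^2\m=V_1\oplus V_3\oplus V_5.
\end{equation*}

The equivariant map $\beta\colon\Lambda^2\m\to\mathfrak{so}(5)$ given by the bracket is onto. Indeed, a maximal torus of $\SO(3)$ rotates two planes of $\R^5$ with speeds $\theta_1=2$ and $\theta_2=1$. The root spaces of $\pm\theta_1$ and $\pm(\theta_1+\theta_2)$ have weights $\pm2$ and $\pm3$, so they lie in $\m\otimes\C$. Brackets of opposite ones give two independent coroots. Thus the image of $\beta$ has a two-dimensional zero weight space, and must contain both $V_1$ and $V_3$. It follows that $\ker\beta=V_5$.

Scale the bi-invariant metric so that an orthonormal basis $Z_1,Z_2,Z_3$ of $\h$ has $[Z_1,Z_2]=Z_3$ and its cyclic permutations. The Casimir element $\sum_aZ_a^2$ then acts on $V_j$ as $-j(j+1)$. Define an endomorphism of $\Lambda^2\m$ by
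\begin{equation*}
C(X\wedge Y)=\sum_a[Z_a,X]\wedge[Z_a,Y].
\end{equation*}
By the Leibniz rule, the Casimir element acts on $\Lambda^2\m$ as $-24+2C$. On $V_5$ it acts as $-30$. Hence $C+3$ vanishes on $\ker\beta$, and so $C+3=\varphi\circ\beta$ for some linear map $\varphi$. On the other hand, skew-symmetry of $\operatorname{ad}Z_a$ gives
\begin{equation*}
\langle C(X\wedge Y),X\wedge Y\rangle=\sum_a\langle[Z_a,X],Y\rangle^2=\big|[X,Y]_\h\big|^2.
\end{equation*}
We obtain the Lagrange identity
\begin{equation*}
3|X\wedge Y|^2=\big\langle\varphi([X,Y]),X\wedge Y\big\rangle-\big|[X,Y]_\h\big|^2.
\end{equation*}
By Proposition~\ref{prop:criterion}, the normal homogeneous metric on $B^7$ has strongly positive curvature.

\smallskip
Together with Propositions~\ref{prop:cross} and \ref{prop:cayley}, this proves Theorem~\ref{thm:A}.\qed

\section{Some Remarks on Biquotients}\label{sec:biq}

The derivations of \eqref{eq:II} and \eqref{eq:III} use \eqref{eq:CH}, but not the positivity of $q$. This extra room is enough to treat biquotients.

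Let $(\GG,\KK)$ be the complex pair in \eqref{eq:pairs} with $n=2$ or $n=4$. Give $\GG$ the left-invariant metric $t\,Q|_\kk+Q|_\m$, $0<t<1$, induced by $\GG\times\KK\to\GG$, $(g,u)\mapsto gu^{-1}$. The Eschenburg spaces ($n=2$, of dimension $6$ or $7$) and the Bazaikin spaces ($n=4$, of dimension $13$) are quotients $M$ of $\GG$ by subgroups of $\GG\times\KK$ acting by left and right translations. For $n=4$, the subgroup contains the right translations by $\Sp(2)$. The quotient metrics are the \emph{Eschenburg metrics}, which are the ones used to obtain $\sec>0$ on these spaces, see \cite[Sec.~4]{ziller}.

We use the following theorem of Tapp~\cite{tapp}: under a Riemannian submersion from a compact Lie group with a bi-invariant metric, every horizontal plane of zero curvature projects to a plane of zero curvature.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathfrak a=\mathfrak u(2)$ if $n=2$, and let $\mathfrak a$ be the orthogonal complement of $\mathfrak{sp}(2)$ in $\mathfrak u(4)$ if $n=4$. Write $A\in\mathfrak a$ as $A_0+\lambda I$ with $A_0$ traceless. Then $A_0^2=-\frac1n|A_0|^2I$, by Cayley--Hamilton or by Subsection~\ref{subsec:b13}. So \eqref{eq:CH} holds on $\mathfrak a$ with $\tau=2\lambda$ and the indefinite form $q=\frac1n|A_0|^2-|\lambda|^2$.

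Suppose that $\sec>0$ at the image of $(g,e)$ under $\GG\times\KK\to M$. The left-translated horizontal space at $(g,e)$ is $\{(X,-s^{-1}X_\kk):X\in E\}$ for a subspace $E\subset\mathfrak g$, which is orthogonal to $\mathfrak{sp}(2)$ if $n=4$. In the coordinates $(A,x)$ of \eqref{eq:coords}, $E$ lies in $\mathfrak a\oplus\C^n$. This space has dimension $8$ or $14$, so $E$ has codimension at most $2$. Set $E_0=E\cap\mathfrak a$, and note that $\dim E_0\geq\dim E-2n\geq2$.

We claim that $q$ is positive-definite on $E_0$. It is positive at the nonzero elements of $E_0$ with $\lambda=0$, and such elements exist. If the claim fails, then by continuity $q(A)=0$ for some nonzero $A\in E_0$. In that case $\lambda\neq0$ and $A_0$ has eigenvalues $\pm\lambda$ with equal multiplicities, so $\ker A$ has real dimension $n$. The space
\begin{equation*}
\operatorname{span}_\R\{A,iI\}\oplus\ker A\subset\mathfrak a\oplus\C^n
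\end{equation*}
has dimension $n+2\geq4$, and hence contains some $Y\in E$ independent of $X=(A,0)$. All the quantities \eqref{eq:four} vanish for this pair, so the horizontal lifts of $X$ and $Y$ commute. By Tapp's theorem, this contradicts $\sec>0$ and proves the claim.

The left-hand sides of \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} are the values at $X\wedge Y$ of quadratic forms $P_1,P_2,P_3$ on $\Lambda^2E$, pulled back from $\Lambda^2\C^n$, $\mathfrak a\otimes\C^n$ and $\Lambda^2\mathfrak a$. The right-hand sides are again sums of bracket terms. Choose a complement $E_1$ of $E_0$ in $E$; it projects injectively to $\C^n$. The form $P_1$ is positive-semidefinite with kernel $(E_0\otimes E_1)\oplus\Lambda^2E_0$. On this kernel, $P_2$ depends only on the first component and is positive-definite in it, by the claim. The form $P_3$ is positive-semidefinite, and it is definite on $\Lambda^2E_0$ because the claim makes $A\mapsto A_0$ injective on $E_0$.

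Thus $P_2+P_3$ is positive-definite on $\ker P_1$. By compactness of the unit sphere, $cP_1+P_2+P_3$ is positive-definite for large $c$. This gives a Lagrange identity, and Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

\end{document}
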